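\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.3cm,right=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{Four-dimensional Liouville theory with an Einstein--Hilbert term}
\author{Claude}
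\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the path integral of Antoniadis and Mottola for the conformal factor of four-dimensional Euclidean gravity on the sphere. The action consists of the anomaly term, the cosmological term and the Einstein--Hilbert term, with either sign of Newton's constant. For $Q^2>49/6$ we prove that the correlation functions exist and are conformally covariant, provided that the cosmological constant is large or the volume is bounded. Different values of Newton's constant give mutually singular measures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

Let $\Sp\subset\R^5$ be the unit sphere, with round metric $g_0$, volume measure $dx$ and Laplacian $\Delta$. The conformal sector of Euclidean gravity on $\Sp$ is governed by the action
\begin{equation}\label{action}
\mathcal A(\phi)=\frac1{16\pi^2}\int_\Sp\big(\phi\,\Delta(\Delta-2)\phi+12Q\phi\big)dx
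-\kappa\int_\Sp e^{\beta\phi}\Big(\frac8\beta-\Delta\phi\Big)dx+\mu\int_\Sp e^{\gamma\phi}dx .
\end{equation}
The first term is induced by the trace anomaly and is the analogue of Polyakov's action \cite{Pol}. The second term equals $-\frac{2\kappa}{3\beta}\int R_g\,d\mathrm{vol}_g$ for the metric $g=e^{\beta\phi}g_0$. It is the \emph{Einstein--Hilbert action}, and $\kappa>0$ corresponds to a positive Newton constant. The third term is the cosmological term. Classically $\gamma=2\beta=4/Q$. In the quantum theory $Q>\sqrt8$, and $\gamma,\beta$ are the smaller roots of
\begin{equation}\label{exponents}
\Delta_\gamma=4,\qquad \Delta_\beta=2,\qquad\text{where}\quad\Delta_\alpha:=\alpha\big(Q-\tfrac\alpha2\big).
\end{equation}
The problem is to give a meaning to
\begin{equation}\label{formal}
\Big\langle F\prod_{k=1}^NV_{\alpha_k}(z_k)\Big\rangle_{\kappa,\mu}=\int F(\phi)\prod_{k=1}^Ne^{\alpha_k\phi(z_k)}\,e^{-\mathcal A(\phi)}\,D\phi .
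\end{equation}

This model was proposed by Antoniadis and Mottola \cite{AM}. The exponents \eqref{exponents} and the resulting scaling relations were obtained by formal arguments in \cite{AMM}, where $Q^2>8$ is identified as the smooth phase. One motivation is the conformal factor problem \cite{GHP}: for $\kappa>0$ the Einstein--Hilbert action is unbounded from below, and the anomaly term is expected to repair this.

In two dimensions the Einstein--Hilbert term is topological, and the analogue of \eqref{formal} is Liouville Conformal Field Theory. It was constructed by David, Kupiainen, Rhodes and Vargas \cite{DKRV} with Gaussian Multiplicative Chaos (GMC). Its correlation functions are smooth \cite{Oik} and satisfy the Ward identities \cite{KO}, and they are given by the DOZZ formula and the conformal bootstrap \cite{KRV,GKRV}. In four dimensions the case $\kappa=0$ of \eqref{formal} was constructed by Cercl\'e \cite{Cer}, following the physics paper \cite{LO}, and by Dello Schiavo, Herry, Kopfer and Sturm \cite{DHKS} on more general manifolds. Its semiclassical limit is studied in \cite{GKS}.

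In all these works the interaction is a positive random variable, so that the path integral has a density with respect to a Gaussian field. The Einstein--Hilbert term is different. It has no sign, and even after Wick ordering its variance diverges like a power of the cutoff. The closest rigorous object known to us is the elliptic stochastic equation in $\R^4$ with exponential nonlinearity of Albeverio, De Vecchi and Gubinelli \cite{ADG}. Formally the law of its solution contains the second term of \eqref{action} with $\kappa<0$, together with mass terms and a Jacobian determinant. We know of no earlier construction of \eqref{formal} with $\kappa\ne0$.

\subsection{Main result}

In Section \ref{background} we define regularizations $\langle\,\cdot\,\rangle^A_{\kappa,\mu}$ of \eqref{formal}. They are indexed by positive definite $6\times6$ matrices $A$, and $A=\eps^2I$ is a rotation invariant smoothing at a scale of order $\eps$. Besides Wick ordering they contain one local counterterm, an explicit multiple of $\kappa^2\int e^{2\beta\phi}$. The mixing of the Einstein--Hilbert term with this operator was predicted in \cite{AM,AMM}. We write $A\to0$ when $A$ tends to zero and the ratio of its extreme eigenvalues is at most $2$.

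Observables are functions $F(\phi,M)$ of the field $\phi\in H^{-1}(\Sp)$ and of the volume measure $M=e^{\gamma\phi}dx$. Finite measures carry the weak topology, and $|M|$ denotes the total mass. For a M\"obius map $f$ with conformal factor $|f'|$ we put $\phi^f=\phi\circ f+Q\ln|f'|$ and $M^f=M(f(\cdot))$.

\begin{theorem}\label{main}
Let $Q>7/\sqrt6$ and let $\alpha_1,\dots,\alpha_N\in\R$ obey the Seiberg bounds
\[
\sum_k\alpha_k>2Q,\qquad \alpha_k<Q\quad\text{for all }k.
\]
There is $\kappa_0>0$, depending only on $Q$ and the $\alpha_k$, such that the following holds for $\mu>0$, $|\kappa|\le\kappa_0\mu^{\beta/\gamma}$ and distinct $z_1,\dots,z_N\in\Sp$.
\begin{enumerate}
\item For every bounded continuous $F$ the limit
\[
\Big\langle F\prod_kV_{\alpha_k}(z_k)\Big\rangle_{\kappa,\mu}:=\lim_{A\to0}\Big\langle F\prod_kV_{\alpha_k}(z_k)\Big\rangle^A_{\kappa,\mu}
\]
exists. It is the integral of $F$ against a finite, positive, non-zero measure.
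\item For every M\"obius map $f$,
\[
\Big\langle F(\phi^f,M^f)\prod_kV_{\alpha_k}(f(z_k))\Big\rangle_{\kappa,\mu}=\prod_k|f'(z_k)|^{-\Delta_{\alpha_k}}\Big\langle F(\phi,M)\prod_kV_{\alpha_k}(z_k)\Big\rangle_{\kappa,\mu}.
\]
\item $\langle\prod_kV_{\alpha_k}(z_k)\rangle_{\kappa,\mu}=\mu^{(2Q-\sum_k\alpha_k)/\gamma}\langle\prod_kV_{\alpha_k}(z_k)\rangle_{\kappa\mu^{-\beta/\gamma},1}$.
\end{enumerate}
If $F$ vanishes when $|M|$ exceeds some constant, then the limit exists and {\rm(2)} holds for all real $\kappa$ and $\mu$.
\end{theorem}

Thus Newton's constant is an exactly marginal coupling. The next result shows that it changes the theory at arbitrarily small scales.

\begin{theorem}\label{singular}
Let $Q>7/\sqrt6$. There is $\kappa_0>0$ such that for $\mu>0$ and $|\kappa|\le\kappa_0\mu^{\beta/\gamma}$ there is a non-zero $\sigma$-finite measure $\mathbf L_{\kappa,\mu}$ on $H^{-1}(\Sp)$ with
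\[
\int F\,d\mathbf L_{\kappa,\mu}=\lim_{A\to0}\langle F(\phi)\rangle^A_{\kappa,\mu}
\]
for all bounded continuous $F$ with bounded support. It is invariant under all the maps $\phi\mapsto\phi^f$. If $\kappa\neq\kappa'$, then $\mathbf L_{\kappa,\mu}$ and $\mathbf L_{\kappa',\mu'}$ are mutually singular.
\end{theorem}

Since $\mathbf L_{0,\mu}$ is equivalent to the law of the log-correlated Gaussian field plus a Lebesgue distributed constant, $\mathbf L_{\kappa,\mu}$ is singular with respect to that law for every $\kappa\ne0$.

\begin{remark}
We have $\Delta_{2\beta}=4-\beta^2$ and $\Delta_{3\beta}=6-3\beta^2$. The assumption $Q>7/\sqrt6$ therefore gives
\begin{equation}\label{range}
\beta^2<\tfrac23,\qquad 2\beta<\gamma<3\beta .
\end{equation}
We do not treat the remaining part $8<Q^2\le49/6$ of the smooth phase. There $\Delta_{3\beta}\le4$, and we expect a counterterm of order $\kappa^3$.
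\end{remark}

The proof uses a Girsanov transformation in the scale parameter and an entropy bound. We take both ideas from the work of Barashkov and Gubinelli on $\Phi^4_3$ \cite{BG1,BG2}. The idea of controlling a signed interaction by the volume appears in the work of Lacoin, Rhodes and Vargas on the Mabuchi action \cite{LRV}. The main new ingredients are a M\"obius covariant family of martingale cutoffs (Section \ref{background}) and a bound on the number of strongly coupled cells in terms of the volume (Proposition \ref{integrability}).

\subsection{Perspectives}

By Theorem \ref{main}(2) the three-point functions are constant multiples of explicit powers of the distances. For $N\geq4$ and $\kappa\ne0$, smoothness in the sense of \cite{Oik} and the Ward identities remain to be proved.

Our $\kappa_0$ is not optimal. Already the classical action with $\kappa>0$ requires $\mu$ to exceed a multiple of $\kappa^2$, so we expect a true critical value of $\kappa\mu^{-\beta/\gamma}$. The large volume behaviour at that value would be the infrared limit of the model. Finally, the conformal class is fixed throughout this paper, and we say nothing about the spin two part of the metric.

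\section{Mathematical background}\label{background}

We write $|x-y|$ for the distance in $\R^5$ and $B(x,r)$ for geodesic balls. The ten rotation fields $\partial_a$ on $\Sp$ are skew-adjoint and satisfy $\sum_a\partial_a^2=\Delta$. The symbol $\nabla^k\xi$ stands for the list of all $\partial_{a_1}\cdots\partial_{a_k}\xi$, and $\|\cdot\|$ is the norm of $L^2(\Sp)$. Constants $C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $Q$ and the $\alpha_k$. Constants $C_z$ may also depend on the $z_k$.

\subsection{A M\"obius covariant family of cutoffs}

A \emph{cutoff} is a symmetric $6\times6$ matrix with $0<A\le I$. For $x\in\Sp$ let $\hat x=(1,x)\in\R^6$, and set
\[
A(x,y)=\hat x^{\mathsf T}A\hat y,\qquad \ell_A(x)=A(x,x)^{1/2},\qquad B_A(x,y)=|x-y|^2+A(x,y),\qquad w=\frac{A(x,y)}{B_A(x,y)},
\]
\begin{equation}\label{CA}
C_A(x,y)=-\tfrac12\ln B_A(x,y)+\tfrac12w+\tfrac14w^2 .
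\end{equation}
Then $C_A(x,x)=\frac34-\ln\ell_A(x)$. As $A\to0$, $C_A$ tends to $-\ln|x-y|$, which up to a constant is the covariance defined by the first term of \eqref{action}.

\begin{lemma}\label{psd}
We have $B_A>0$, and the kernel $C_A+1$ is positive semidefinite. If $A_t$ is a path of cutoffs with $\dot A_t\le0$, then
\begin{equation}\label{K}
\partial_tC_{A_t}(x,y)=-\frac{A_t(x,y)^2\,\dot A_t(x,y)}{2B_{A_t}(x,y)^3},
\end{equation}
and this kernel is positive semidefinite.
\end{lemma}

\begin{proof}
$B_A(x,y)$ is the value at $(\hat x,\hat y)$ of the form $2\,\mathrm{diag}(1,-1,\dots,-1)+A$. This form has signature $(1,5)$ and the vectors $\hat x$ are timelike for it. Since $\Sp$ is connected, an orthonormal basis gives $B_A(x,y)=r(x)r(y)(1-v(x)\cdot v(y))$ with $r>0$ and $|v|<1$. Hence $B_A>0$, and $1/B_A$ is positive semidefinite by the geometric series. Formula \eqref{K} follows by differentiation, and its right side is a product of positive semidefinite kernels. Finally $B_I=3-x\cdot y$, so expanding the logarithm shows that $C_I+1$ is positive semidefinite. Integrating \eqref{K} along the segment from $I$ to $A$ gives the same for $C_A+1$.
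\end{proof}

Let $X_A$ be the smooth centred Gaussian field with covariance $C_A+1$.

A M\"obius map $f$ satisfies $|f(x)-f(y)|^2=|f'(x)||f'(y)||x-y|^2$, and there is a Lorentz matrix $L_f$ with $L_f\hat x=|f'(x)|^{-1}\widehat{f(x)}$. Put $f^*A=L_f^{\mathsf T}AL_f$ and $\sigma=\ln|f'|$. Then
\begin{equation}\label{Ccov}
\ell_{f^*A}=e^{-\sigma}\ell_A\circ f,\qquad C_A(f(x),f(y))=C_{f^*A}(x,y)-\tfrac12\sigma(x)-\tfrac12\sigma(y).
\end{equation}

\subsection{Regularized correlation functions}

For $z\in\R^4$ let
\[
\Phi(z)=-\tfrac12\ln(1+|z|^2)+\frac1{2(1+|z|^2)}+\frac1{4(1+|z|^2)^2}-\frac34 ,
\]
and, with the flat Laplacian,
\begin{equation}\label{adef}
P=e^{\beta^2\Phi}\big(\Delta^2\Phi+\beta^2(\Delta\Phi)^2\big),\qquad \fa=\int_{\R^4}P(z)\,dz .
\end{equation}
The integral converges because $P=O(|z|^{-4-\beta^2})$. The radial function $z\cdot\nabla\Phi=(1+|z|^2)^{-3}-1$ is decreasing and lies in $(-1,0]$, so $\Delta\Phi\le2z\cdot\nabla\Phi/|z|^2\le-2|\nabla\Phi|^2$. Integration by parts now gives
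\[
\fa=\beta^2\int e^{\beta^2\Phi}\,\Delta\Phi\,\big(2\Delta\Phi+\beta^2|\nabla\Phi|^2\big)\,dz>0 .
\]

For a smooth function $\phi$ and a cutoff $A$ define
\[
V_\alpha=\ell_A^{\alpha^2/2}e^{\alpha\phi},\qquad M=V_\gamma\,dx,\qquad m=V_\beta,\qquad
p=m\Big(\frac8\beta-\Delta\phi+\beta\,\Delta_yC_A(x,y)\big|_{y=x}\Big).
\]
The last term in $p$ is the Wick ordering. The renormalized Einstein--Hilbert term and the regularized path integral are
\begin{gather}
I_A(\phi)=\kappa\int p\,dx-\frac{\kappa^2\fa}2\int m^2\,dx ,\label{IA}\\
\langle G\rangle^A_{\kappa,\mu}=\int_\R e^{-2Qc}\,\E\big[G\,e^{I_A(\phi)-\mu|M|}\big]\,dc,\qquad \phi=c+X_A .\label{regularized}
\end{gather}

\begin{lemma}\label{covariance}
Suppose that $A$ and $A'=f^*A$ are cutoffs. For measurable $F\ge0$ and $N\geq0$,
\[
\Big\langle F(\phi^f,M^f)\prod_kV_{\alpha_k}(f(z_k))\Big\rangle^A_{\kappa,\mu}=\prod_k|f'(z_k)|^{-\Delta_{\alpha_k}}\Big\langle F(\phi,M)\prod_kV_{\alpha_k}(z_k)\Big\rangle^{A'}_{\kappa,\mu}.
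\]
\end{lemma}

\begin{proof}
Let $Y$ be a continuous Gaussian field with spatial mean $\bar Y$. Shifting $c$ by $\bar Y$ shows that the image of $e^{-2Qc}dc\,d\PP$ under $c+Y$ is determined by the law of $Y-\bar Y$ weighted by $e^{2Q\bar Y}$. So it is determined by the numbers $\E e^{\int Yd\pi}$, where $\pi$ runs over signed measures of mass $2Q$. By \eqref{Ccov} these numbers agree for $Y=X_A\circ f+Q\sigma$ and $Y=X_{A'}$. Thus $\phi\mapsto\phi^f$ maps the reference measure for $A$ to the one for $A'$.

Mark by a prime the quantities built from $\phi'=\phi^f$ and $A'$. By \eqref{Ccov}, $V'_\alpha=e^{\Delta_\alpha\sigma}V_\alpha\circ f$. In particular $M'=M^f$ and $m'=e^{2\sigma}m\circ f$, so $\int m'^2=\int m^2$. It remains to show that $\int p'=\int p$. We use the identities
\[
e^{2\sigma}(\Delta\xi)\circ f=(\Delta+2\nabla\sigma\cdot\nabla)(\xi\circ f),\qquad
\nabla m'=\beta m'\big(\nabla\phi'-\beta\nabla_yC_{A'}(x,y)|_{y=x}\big),
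\]
together with \eqref{Ccov} and $Q-\frac\beta2=\frac2\beta$. They give
\[
e^{4\sigma}p\circ f-p'=-\frac2\beta\nabla\sigma\cdot\nabla m'+\frac2\beta m'\big(\Delta\sigma+2|\nabla\sigma|^2\big)+\frac8\beta m'(e^{2\sigma}-1).
\]
The integral of the right side is $\frac4\beta\int m'(\Delta\sigma+|\nabla\sigma|^2+2e^{2\sigma}-2)$. The bracket vanishes because $e^{2\sigma}g_0$ has scalar curvature $12$.
\end{proof}

\subsection{Decomposition into scales}

A path $A_t=e^{-2t}a_t$, $t\ge0$, is \emph{admissible} if $a_t$ is piecewise linear, $a_0=I$, $I\le a_t\le15I$ and $-I\le\dot a_t\le I$. Then $A_t\le-\dot A_t\le3A_t$. Fix such a path and replace the index $A_t$ by $t$. Let $K_t=\partial_tC_t$ for $t\ge0$ and $K_t=C_0+1$ for $-1\le t<0$. For $t\geq0$ we have $\ell_t\asymp e^{-t}$, $B_t\asymp|x-y|^2+e^{-2t}$ and $|\nabla^kB_t|\lesssim B_t^{1-k/2}$. Hence, for fixed $j,k$,
\begin{gather}
|\nabla_x^j\nabla_y^kK_t(x,y)|\lesssim e^{(j+k)t}\omega_t(x,y),\qquad \omega_t(x,y):=(1+e^t|x-y|)^{-6},\label{Kbound}\\
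\lambda_t(x):=K_t(x,x)=-\partial_t\ln\ell_t(x)\in[\tfrac12,\tfrac32]\qquad(t\ge0).\notag
\end{gather}
Derivatives of $C_t$ of total order $k\ge1$ are $O(e^{kt})$.

Let $\mathsf B$ be a cylindrical Brownian motion in $L^2(\Sp)$ started at time $-1$, on its canonical space with law $\PP$ and filtration $(\cF_t)$. Put $X_t=\int_{-1}^tK_s^{1/2}d\mathsf B_s$. For $t\ge0$ this field has the law of $X_{A_t}$.

To prove both theorems together, let $\nu$ be either $\sum_k\alpha_k\delta_{z_k}$ or the uniform measure of mass $2Q+1$. Accordingly let $V_\nu$ be $\prod_kV_{\alpha_k}(z_k)$ or $e^{\int\phi\,d\nu}$. From now on
\[
\phi_t=c+X_t+h_t,\qquad h_t=\int(C_t(\cdot,y)+1)\,\nu(dy),\qquad \psi_t=\phi_t+Q\ln\ell_t ,
\]
and $m_t,p_t,M_t,I_t$ are built from $\phi_t$ and $A_t$. Note that $m_t=\ell_t^{-2}e^{\beta\psi_t}$ and $M_t=\ell_t^{-4}e^{\gamma\psi_t}dx$. The Cameron--Martin theorem gives
\begin{equation}\label{CM}
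\langle FV_\nu\rangle^{A_T}_{\kappa,\mu}=\mathfrak c_T\int_\R e^{(\nu(\Sp)-2Q)c}\,\E\big[F(\phi_T,M_T)e^{I_T-\mu|M_T|}\big]\,dc ,
\end{equation}
where the explicit constants $\mathfrak c_T$ have a limit in $(0,\infty)$.

For a pair of functions $\mm=(m,p)$ and a function $\xi$ put $\mm\cdot\xi=(\beta m\xi,\ \beta p\xi-m\Delta\xi)$. By It\^o's formula $\mm_t=(m_t,p_t)$ solves the linear equation
\begin{equation}\label{sde}
d\mm_t=\mm_t\cdot d\phi_t .
\end{equation}
For a fixed function $\chi$ the pair $\chi\mm_t$ solves the same equation.

We need two standard facts. The first is proved in Appendix \ref{gaussian_appendix}.

\begin{lemma}\label{gaussian}
There are $\delta_0>0$, depending only on $Q$ and the $\alpha_k$, and a functional $\Xi\geq0$ of $X$ with $\E\,\Xi\le C_z$, such that on $[0,\infty)\times\Sp$
\[
X_t+h_t\le\Xi+(Q-\delta_0)t,\qquad e^{-t}|\nabla X_t|+e^{-2t}|\nabla^2X_t|\le\Xi+t .
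\]
Moreover $(\phi_t,M_t)$ converges in $\PP$-probability as $t\to\infty$.
\end{lemma}

The second is F\"ollmer's entropy formula \cite{Fol,Leh}. Let $\QQ$ be obtained from $\PP$ by a Girsanov transformation on $[-1,T]$ with bounded drift, and let $\hat{\mathsf B}$ be the resulting $\QQ$-Brownian motion. Let $\tilde\QQ$ be a probability measure with a bounded, positive, $\cF_T$-measurable density with respect to $\QQ$. Then there is an adapted process $\zeta$, vanishing after time $T$, such that $\hat{\mathsf B}-\int\zeta\,dt$ is a $\tilde\QQ$-Brownian motion and
\begin{equation}\label{follmer}
\E_{\tilde\QQ}\ln\frac{d\tilde\QQ}{d\QQ}=\frac12\,\E_{\tilde\QQ}\,\cC,\qquad \cC:=\int_{-1}^T\|\zeta_t\|^2dt .
\end{equation}
The corresponding shift of the field is $v_t=\int_{-1}^tK_s^{1/2}\zeta_s\,ds$. By \eqref{Kbound}, the Cauchy--Schwarz inequality and Schur's test,
\begin{equation}\label{vbound}
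\sup_\Sp|\nabla^k\dot v_t|\lesssim e^{kt}\|\zeta_t\|,\qquad \|\nabla^k\dot v_t\|\lesssim e^{(k-2)t}\|\zeta_t\| .
\end{equation}

\section{Second order estimate}\label{second}

In this section we show that the counterterm in \eqref{IA} cancels the quadratic variation of $\int p_t$.

For $n\ge0$ let $(x_i)_{i\in\cI_n}$ be a maximal $e^{-n}$-separated set. The \emph{cells} of level $n$ are the balls $D_i=B(x_i,2e^{-n})$. Let $(\rho_i)_{i\in\cI_n}$ be a smooth partition of unity subordinate to them with $|\nabla\rho_i|\lesssim e^n$. For $i,j\in\cI_n$ put $\omega_{ij}=\omega_n(x_i,x_j)$ and
\[
|\mm|_i=\sup_{D_i}\big(e^{-2n}|m|+e^{-3n}|\nabla m|+e^{-4n}|p|\big),\qquad [\xi]_i=\sup_{D_i}\sum_{k=0}^2e^{-kn}|\nabla^k\xi| .
\]
Then $\sum_j\omega_{ij}\lesssim1$, $\sum_j\omega_{ij}\omega_{jk}\lesssim\omega_{ik}$ and $|\mm\cdot\xi|_i\lesssim|\mm|_i[\xi]_i$.

Define a linear functional and a quadratic form by
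\[
\Sigma[\mm](\xi)=\int(\beta p\xi-m\Delta\xi)\,dx,\qquad q_t[\mm]=(\Sigma[\mm]\otimes\Sigma[\mm])(K_t).
\]
By \eqref{sde}, $q_t[\mm_t]\,dt$ is the quadratic variation of $\int p_t$. Given a deterministic smooth pair $\mm$ and $0\le t\le s$, let $\mm^s=(m^s,p^s)$ solve $d\mm^s=\mm^s\cdot dX_s$ with $\mm^t=\mm$. Set
\begin{equation}\label{Wdef}
\mathsf R_{t,s}[\mm]=\fa\,\partial_s\E\int(m^s)^2-\E\,q_s[\mm^s],\qquad W_t^T[\mm]=\fa\int m^2+\int_t^T\mathsf R_{t,s}[\mm]\,ds .
\end{equation}
We use the same letters for the associated symmetric bilinear forms.

\begin{lemma}\label{W}
For $t\in[n,n+1]$ and $s\ge t$,
\begin{equation}\label{Rbound}
|\mathsf R_{t,s}[\mm,\mm']|\lesssim e^{-(1-\beta^2)(s-t)}\sum_{i,j\in\cI_n}\omega_{ij}|\mm|_i|\mm'|_j .
\end{equation}
Hence $W^T_t$ is defined also for $T=\infty$, and $|W_t^T[\mm,\mm']|\lesssim\sum_{i,j}\omega_{ij}|\mm|_i|\mm'|_j$ uniformly in $T$. Every solution of \eqref{sde} satisfies
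\begin{equation}\label{dW}
dW_t^T[\mm_t]=q_t[\mm_t]\,dt+2W_t^T[\mm_t,\mm_t\cdot d\phi_t].
\end{equation}
\end{lemma}

\begin{proof}
Put $\tau=s-t$, $H=C_s-C_t$ and $Y=X_s-X_t$. Then
\[
m^s=mZ,\qquad p^s=pZ+mZ\big(-\Delta Y+\beta\Delta_yH|_{y=x}\big),\qquad Z=e^{\beta Y-\beta^2H(x,x)/2}.
\]
Since $H(x,x)=\ln(\ell_t/\ell_s)$, we get
\begin{equation}\label{m2}
\partial_s\E\int(m^s)^2=\beta^2\int\lambda_s(\ell_t/\ell_s)^{\beta^2}m^2 .
\end{equation}
The It\^o isometry and the Cameron--Martin theorem give
\[
\E\,q_s[\mm^s]=\partial_s\E\Big(\int p^s\Big)^2=\iint\big(k_0\,m(x)m(y)-2\beta k_1\,p(x)m(y)+k_2\,p(x)p(y)\big)\,dx\,dy ,
\]
where
\begin{equation}\label{kj}
k_0=\partial_s\big[e^{\beta^2H}(\Delta_x\Delta_yH+\beta^2\Delta_xH\Delta_yH)\big],\qquad k_1=\partial_s\big[e^{\beta^2H}\Delta_yH\big],\qquad k_2=\partial_se^{\beta^2H}.
\end{equation}
Every term of $k_l$ contains $K_s$ or one of its derivatives. Also $H\le\tau+C$, because $H$ is positive semidefinite. Therefore
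\begin{equation}\label{kjbound}
|k_l|\lesssim e^{\beta^2\tau}e^{(4-2l)s}\omega_s ,\qquad l=0,1,2.
\end{equation}
Moreover
\[
\iint_{D_i\times D_j}e^{4s}\omega_s\lesssim e^{-4n}\omega_{ij},\qquad \iint_{D_i\times D_j}e^{4s}\omega_s\min(1,e^n|x-y|)\lesssim e^{-\tau}e^{-4n}\omega_{ij}.
\]
By the first bound, the terms with $k_1$ and $k_2$ satisfy \eqref{Rbound}.

In $\iint k_0\,m(x)m'(y)$ write $m'(y)=m'(x)+(m'(y)-m'(x))$. For $x\in B(x_i,e^{-n})$ and $y\in D_j$,
\[
|m'(y)-m'(x)|\lesssim e^{2n}\min(1,e^n|x-y|)\,(|\mm'|_i+|\mm'|_j).
\]
By the second bound, the contribution of this difference satisfies \eqref{Rbound}. What remains is $\int(\int k_0\,dy)\,mm'\,dx$. By Lemma \ref{kernel} and \eqref{m2} it cancels the first term of $\mathsf R_{t,s}$, up to an error that satisfies \eqref{Rbound}.

For finite $T$ we have $W^T_t[\mm]=\E[\fa\int(m^T)^2-\int_t^Tq_s[\mm^s]ds]$. So $W^T_t[\mm_t]-\int_0^tq_s[\mm_s]ds$ is a martingale when \eqref{sde} is driven by $X$ alone. This identifies the $dt$ terms in It\^o's formula and proves \eqref{dW}. The case $T=\infty$ follows by \eqref{Rbound}.
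\end{proof}

\section{Sketch of the proof}

The process $U_t=\kappa\int p_t-\frac{\kappa^2}2W^T_t[\mm_t]$ ends at $U_T=I_T$. By \eqref{dW}, $e^{U_t}$ is an exponential martingale up to terms that are cubic or quartic in $\mm_t$, and up to the effect of the insertions. The size of $|\mm_t|_i$ is $e^{\beta\psi_t}$ times a polynomial in rescaled derivatives, while the volume of the cell is of order $e^{\gamma\psi_t}$. Since $3\beta>\gamma$, the cubic terms are summable over all cells of all levels.

Their sum has heavy tails and cannot be exponentiated. We therefore switch off the interaction in a cell as soon as $|\mm_t|_i$ reaches $1$. Each cell then contributes an error of at most $C|\kappa|\min(1,|\mm_t|_i)^3$.

The main step is to show that the sum of these errors has an exponential moment in the presence of the factor $e^{-|M_T|}$. By \eqref{follmer} this amounts to bounding its expectation, under an arbitrary drift, by the expected volume and the cost of the drift. Cells where $\psi$ is large are paid for by the volume. Cells where the drift has large second derivatives are paid for by its cost. Large first derivatives force $\psi$ to be large nearby.

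This gives convergence along every admissible path. One admissible path can visit both the cutoffs $\eps^2I$ and their images under a M\"obius map close to the identity. Conformal covariance then follows from Lemma \ref{covariance}.

\section{Proof of convergence}

In the first three subsections we fix an admissible path, $c\in\R$, $\mu=1$ and $|\kappa|\le\kappa_0$. The constant $\kappa_0\le1$ will be decreased finitely many times, in a way that depends only on $Q$ and the $\alpha_k$.

\subsection{Truncation}

Let $T\in\{1,2,\dots,\infty\}$. For $i\in\cI_n$ put
\[
y_i=\sup_{t\in[n,n+1]}|\mm_t|_i,\qquad \eta_i=\min(1,y_i),\qquad\bar\eta_i=\sum_{j\in\cI_n}\omega_{ij}\eta_j .
\]
The cell is \emph{bad} if $y_i\ge1$. Let
\[
N_n=\sum_{i\in\cI_n}\eta_i^3,\qquad N_n'=\max_{i\in\cI_n}\eta_i,\qquad \cN=\sum_{0\le n<T}N_n,\qquad\cN'=\sum_{0\le n<T}N'_n ,
\]
and $N_{-1}=0$. Then $\bar\eta_i\lesssim N'_n\le1$ and $\sum_i\bar\eta_i^3\lesssim N_n$, and there are at most $N_n$ bad cells of level $n$.

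Let $\tau_i$ be the first time $t\geq n$ with $|\mm_t|_i\ge1$, and define
\[
\chi_t=\sum_{i\in\cI_n}\rho_i\mathbf 1_{t<\tau_i}\quad(n\le t<n+1),\qquad U_t=\kappa\int\chi_tp_t-\frac{\kappa^2}2W_t^T[\chi_t\mm_t],
\]
\[
\Lambda_t(\xi)=\kappa\,\Sigma[\chi_t\mm_t](\xi)-\kappa^2W^T_t[\chi_t\mm_t,\chi_t\mm_t\cdot\xi].
\]
By construction $|\chi_t\mm_t|_j\lesssim\bar\eta_j$. Lemma \ref{W} gives
\begin{equation}\label{Lambda}
|\Sigma[\chi_t\mm_t](\xi)|\lesssim\sum_j\bar\eta_j[\xi]_j,\qquad |W^T_t[\chi_t\mm_t,\chi_t\mm_t\cdot\xi]|\lesssim\sum_j\bar\eta_j^2[\xi]_j .
\end{equation}
So $\int_0^t\Lambda_s(dX_s)$ has bounded quadratic variation on bounded time intervals, and its stochastic exponential $\cE_t$ is a martingale.

\begin{lemma}\label{remainder}
Define $\cR_0=U_0$ and $\cR_n=U_{n-}-\ln\cE_n$ for integers $1\le n\le T$. Then
\[
|\cR_0|\lesssim1,\qquad|\cR_{n+1}-\cR_n|\lesssim|\kappa|(N_{n-1}+N_n+N_n').
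\]
\end{lemma}

\begin{proof}
The first bound follows from $|\chi_0\mm_0|_j\lesssim1$. Between the jumps of $\chi_t$, equations \eqref{sde} and \eqref{dW} give $dU_t=\Lambda_t(d\phi_t)-\frac{\kappa^2}2q_t[\chi_t\mm_t]dt$. Hence $U_t-\ln\cE_t$ has derivative
\[
\tfrac12(\Lambda_t\otimes\Lambda_t)(K_t)-\tfrac{\kappa^2}2q_t[\chi_t\mm_t]+\Lambda_t(\dot h_t).
\]
The terms of order $\kappa^2$ in the first two summands cancel. By \eqref{Kbound} and \eqref{Lambda}, what is left of them is at most $C|\kappa|^3\sum_{j,k}\omega_{jk}\bar\eta_j\bar\eta_k^2\lesssim|\kappa|N_n$. By \eqref{Kbound},
\begin{equation}\label{hbound}
\sum_{j\in\cI_n}[\dot h_t]_j\lesssim1 ,
\end{equation}
so the third summand is $O(|\kappa|N_n')$.

At a jump time $\tau_i\in(n,n+1)$ the pair $\chi_t\mm_t$ changes by $\rho_i\mm_t$, and $i$ is bad. At time $n$ it changes only on bad cells of levels $n-1$ and $n$. In both cases all its norms $|\cdot|_j$ are bounded before and after the jump. By Lemma \ref{W}, each bad cell contributes $O(|\kappa|)$ to the jumps of $U$.
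\end{proof}

Let $\QQ^T$ be the probability measure with density $\cE_{t\wedge T}$ on each $\cF_t$. Under $\QQ^T$ we have $X=\hat X+b$, where $\hat X$ is distributed as $X$ under $\PP$. The drift is $\dot b_t(x)=\Lambda_t(K_t(x,\cdot))$ for $0\le t<T$, and zero otherwise. By \eqref{Lambda},
\begin{equation}\label{bbound}
[\dot b_t]_i\lesssim|\kappa|\,\bar\eta_i\qquad(i\in\cI_n,\ n\le t<n+1).
\end{equation}
In particular $|b_t|\lesssim|\kappa|t$ and $|\nabla^k(b_t+h_t)|\lesssim e^{kt}$ for $k=1,2$.

\begin{lemma}\label{decay}
Suppose that $\hat X=\tilde X+v$, where $v$ is as in \eqref{vbound} and $\tilde X$ obeys the inequalities of Lemma \ref{gaussian} with some $\Xi$. There is $\delta\in(0,1)$, depending only on $Q$ and the $\alpha_k$, such that
\[
\max_{i\in\cI_n}y_i\le\exp\big(C(1+c_++\Xi+\cC)-\delta n\big).
\]
Consequently $\cN'\lesssim1+c_++\Xi+\cC$.
\end{lemma}

\begin{proof}
By \eqref{vbound}, $|v_t|\lesssim\sqrt{(t+1)\cC}$. If $\kappa_0$ is small, it follows that $\psi_t\le c+\Xi+C(1+\cC)-\delta_0t/2$. Also $e^{-kt}|\nabla^k\psi_t|\lesssim1+\Xi+t+\sqrt\cC$ for $k=1,2$. It remains to use the bound
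\begin{equation}\label{ypoint}
|\mm_t|_i\lesssim\sup_{D_i}e^{\beta\psi_t}\big(1+e^{-n}|\nabla\psi_t|+e^{-2n}|\nabla^2\psi_t|\big),
\end{equation}
which follows from the definition of $\mm_t$.
\end{proof}

\subsection{Integrability}

Let $T<\infty$, and let $\cT$ be the integral of $|p_T|$ over the union of the bad cells of level $T-1$. Since $W_T^T[\mm]=\fa\int m^2$ and $\fa>0$,
\begin{equation}\label{terminal}
I_T-U_{T-}\le|\kappa|\,\cT ,
\end{equation}
and the left side is zero if there is no bad cell of level $T-1$.

\begin{proposition}\label{integrability}
There is $\eps>0$, depending only on $Q$ and the $\alpha_k$, such that for all $T$, $c$ and $|\kappa|\le\kappa_0$
\[
\E_{\QQ^T}\exp\big(\eps(\cN+\cN'+\cT+c_+^2)-|M_T|\big)\le C_z .
\]
\end{proposition}

\begin{proof}
Replace $\cT$ by $\min(\cT,L)$ and call the resulting exponent $G$. It is bounded from above. Let $\tilde\QQ$ be proportional to $e^G\QQ^T$; in this proof $\E$ denotes its expectation. By \eqref{follmer}, $\ln\E_{\QQ^T}e^G=\E[G-\cC/2]$. By monotone convergence in $L$ it is therefore enough to prove
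\begin{equation}\label{goal}
\E[\cN+\cN'+\cT]+c_+^2\lesssim1+\E\big[\Xi+\cC+|M_T|\big].
\end{equation}
Under $\tilde\QQ$ we have $\phi=c+\tilde X+h+b+v$. The field $\tilde X$ is distributed as $X$ under $\PP$, its increments after time $t$ are independent of $\cF_t$, and $\Xi=\Xi(\tilde X)$. Put $\cC_n=\int_n^{n+1}\|\zeta_t\|^2dt$.

We shall use the function $\theta(y)=\ln(1+e^{3\beta y/2})$. It is increasing and convex, and $\theta'\le\frac{3\beta}2\min(1,\theta)$. Thus $\theta$ is Lipschitz, and $\theta(y+r)\le e^{3\beta r/2}\theta(y)$ for $r\ge0$.

\medskip
\noindent\textbf{Step 1: large values of the field.} Let $J_n^2=e^{4n}\E\int\theta(\psi_n)^2dx$. We claim that
\begin{equation}\label{step1}
\sum_{n=0}^TJ_n^2\lesssim\E\big[|M_T|+\cC+\cN'+|\kappa|\cN\big].
\end{equation}
With $\gamma'=8/\gamma>\gamma$ define
\[
u(y)=\frac2{\gamma'-\gamma}\int_0^\infty(e^{-\gamma r}-e^{-\gamma'r})\,\theta(y+r)^2\,dr .
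\]
Since $\gamma+\gamma'=2Q$, it solves $\frac12u''-Qu'+4u=\theta^2$. From $\gamma<3\beta$ we get
\[
\theta^2\lesssim u\lesssim e^{\gamma y},\qquad 0\le u'\lesssim\min(e^{\gamma y},1+y_+).
\]
From $2\beta<\gamma$ we then get $(u')^{3/2}+(u')^2\lesssim\theta^2$. It\^o's formula gives
\[
\frac d{dt}\,\E\int\ell_t^{-4}u(\psi_t)=\E\int\ell_t^{-4}\Big(\lambda_t\theta(\psi_t)^2+u'(\psi_t)(\dot v_t+\dot b_t+\dot h_t)\Big).
\]
Let $n\le t<n+1$ and $\eps'>0$. On a cell $D_i$ of level $n$, Young's inequality and \eqref{bbound} give
\[
u'|\dot v_t|\le\eps'\theta^2+C_{\eps'}|\dot v_t|^2,\qquad u'|\dot b_t|\lesssim|\kappa|(\theta^2+\bar\eta_i^3),\qquad u'|\dot h_t|\le\eps'\theta^2+C_{\eps'}\eta_i|\dot h_t| .
\]
For the last bound we used that $u'\lesssim e^{\beta\psi_t}\lesssim\eta_i$ where $\psi_t\le0$, that $\eta_i\gtrsim1$ where $\psi_t>0$, and that $\dot h_t$ is bounded. For small $\eps'$ and $\kappa_0$ the terms with $\theta^2$ are absorbed by $\lambda_t\theta^2$. Integrating in time and using \eqref{vbound} and \eqref{hbound}, we find that
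\[
J_0^2+\int_0^Te^{4t}\,\E\int\theta(\psi_t)^2\,dx\,dt
\]
is bounded by the right side of \eqref{step1}. Finally, for $n\geq1$ and $t\in[n-1,n]$,
\[
\theta(\psi_n)\le e^{C(1+|\tilde X_n-\tilde X_t|)}\theta(\psi_t)+C|v_n-v_t| .
\]
By independence, $J_n^2\lesssim\int_{n-1}^ne^{4t}\E\int\theta(\psi_t)^2\,dx\,dt+\E\,\cC_{n-1}$. This proves \eqref{step1}.

\medskip
\noindent\textbf{Step 2: second derivatives of the Gaussian part.} For $n\ge-1$ let
\[
\Gamma_n(x)=\sup_{t\in[n,n+1]}\ \sup_{B(x,10e^{-n})}\ \sum_{k=0}^2e^{-kn}|\nabla^k(\tilde X_t-\tilde X_n)| .
\]
This variable is independent of $\cF_n$. By \eqref{Kbound} and the Sobolev inequality it has Gaussian tails, uniformly in $n$ and $x$. Define $R_0=\Gamma_{-1}$ and $R_{n+1}=e^{-2}R_n+\Gamma_n$. Then
\begin{equation}\label{Rn}
e^{-2n}|\nabla^2\tilde X_n|\lesssim R_n(x)\quad\text{on }B(x,10e^{-n}).
\end{equation}
Let $r_n=R_n^{3/2}$ and $\tilde J_n^2=e^{4n}\E\int\theta(\psi_n+r_n)^2dx$. We claim that
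\begin{equation}\label{step2}
\sum_{n=0}^T\tilde J_n^2\lesssim1+\sum_{n=0}^TJ_n^2+\E\,\cC .
\end{equation}
With $\lambda_*=\sqrt2e^{-3}$ we have $r_{n+1}\le\lambda_*r_n+\sqrt2\,\Gamma_n^{3/2}$ and $\psi_{n+1}\le\psi_n+C+\Gamma_n+|v_{n+1}-v_n|$. By convexity,
\[
\theta(\psi+\lambda_*r+s)\le\lambda_*\theta(\psi+r)+(1-\lambda_*)\,\theta\Big(\psi+\frac s{1-\lambda_*}\Big).
\]
Therefore
\[
\theta(\psi_{n+1}+r_{n+1})\le\lambda_*\theta(\psi_n+r_n)+e^{C(1+\Gamma_n^{3/2})}\theta(\psi_n)+C|v_{n+1}-v_n| .
\]
Taking $L^2$ norms gives $\tilde J_{n+1}\le e^2\lambda_*\tilde J_n+CJ_n+C(\E\,\cC_n)^{1/2}$. Since $e^2\lambda_*<1$ and $\tilde J_0\le J_0+C$, this proves \eqref{step2}.

\medskip
\noindent\textbf{Step 3: second derivatives of the drift.} Let
\[
d_l(x)=\int_l^{l+1}\sup_{B(x,10e^{-l})}\sum_{k=0}^3e^{-kl}|\nabla^k\dot v_s|\,ds,\qquad
G_n(x)=e^{-2n}|\nabla^2v_n(x)|+\sum_{l=-1}^ne^{-3(n-l)}d_l(x).
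\]
Call $i\in\cI_n$ \emph{rough} if $G_n>1$ throughout $D_i$. We claim that
\begin{equation}\label{step3}
\|\nabla^2v_T\|^2\lesssim\cC,\qquad\#\{\text{rough cells of levels }n<T\}\lesssim\cC .
\end{equation}
For $s\le s'$, one integration by parts and \eqref{vbound} give $|\int\nabla^2\dot v_s\cdot\nabla^2\dot v_{s'}|\lesssim e^{s-s'}\|\zeta_s\|\|\zeta_{s'}\|$. This implies the first bound.

Let $\Pi_n$ be a smooth rotation invariant averaging operator at scale $e^{-n}$. Then $\|(1-\Pi_n)\xi\|\lesssim e^{-n}\|\nabla\xi\|$ and $\|\Pi_n\nabla\xi\|\lesssim e^n\|\xi\|$. Hence
\[
\|\nabla^2v_n-\Pi_n\nabla^2v_T\|\le\|(1-\Pi_n)\nabla^2v_n\|+\|\Pi_n\nabla^2(v_T-v_n)\|\lesssim\int_{-1}^Te^{-|s-n|}\|\zeta_s\|\,ds .
\]
By the Sobolev inequality and \eqref{vbound}, $e^{4l}\|d_l\|^2\lesssim\cC_l$. Let $\mathsf M$ be the Hardy--Littlewood maximal function of $|\nabla^2v_T|$. The last two estimates show that $e^{2n}G_n\le C\mathsf M+g_n$ for functions $g_n$ with $\sum_n\|g_n\|^2\lesssim\cC$. The number of rough cells is thus at most a constant times
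\[
\sum_ne^{4n}\,\mathrm{vol}\{C\mathsf M+g_n>e^{2n}\}\lesssim\|\mathsf M\|^2+\sum_n\|g_n\|^2\lesssim\cC .
\]

\medskip
\noindent\textbf{Step 4: the sum $\cN$.} Suppose that $i\in\cI_n$ is not rough, and let $D_i'=B(x_i,3e^{-n})$. On $D_i'$ the functions $e^{-2n}|\nabla^2v_n|$ and $e^{-kn}|\nabla^k(v_t-v_n)|$ are bounded for $k\le2$ and $t\in[n,n+1]$. Put $g=1+\sup_{D_i'}e^{-2n}|\nabla^2\psi_n|$. By \eqref{Rn}, $g\lesssim1+R_n(x')$ for every $x'\in D_i'$. By \eqref{ypoint} there is $x\in D_i$ with
\[
y_i\lesssim e^{C\Gamma_n(x_i)}e^{\beta\psi_n(x)}\big(g+e^{-n}|\nabla\psi_n(x)|\big).
\]
Consider the points $x'=\exp_x(e^{-n}\xi)$, where $\frac12\le|\xi|\le1$ and the angle between $\xi$ and the gradient of $\psi_n$ at $x$ is at most $\pi/3$. They form a subset of $D_i'$ of volume $\gtrsim e^{-4n}$. By Taylor's formula they satisfy $\psi_n(x')\ge\psi_n(x)+\frac14e^{-n}|\nabla\psi_n(x)|-Cg$. Since $CR\le R^{3/2}+C'$, at all these points
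\[
y_i\lesssim e^{C\Gamma_n(x_i)}e^{\beta\psi_n(x')+Cg}\lesssim e^{C\Gamma_n(x_i)}e^{\beta(\psi_n+r_n)(x')}.
\]
Now $\min(1,e^{3\beta y})\lesssim\theta(y)^2$, and so
\[
\eta_i^3\lesssim e^{C\Gamma_n(x_i)}\,e^{4n}\int_{D_i'}\theta(\psi_n+r_n)^2 .
\]
The integral is $\cF_n$-measurable, hence independent of $\Gamma_n(x_i)$. Summing over all cells and using \eqref{step3} for the rough ones, we get
\begin{equation}\label{step4}
\E\,\cN\lesssim\E\,\cC+\sum_{n<T}\tilde J_n^2 .
\end{equation}

\medskip
\noindent\textbf{Step 5: the last level and the zero mode.} By \eqref{Rn},
\[
|p_T|\lesssim|\Delta v_T|^2+e^{4T}\big(e^{2\beta\psi_T}+e^{\beta\psi_T}(1+R_T)\big).
\]
If $e^{\beta\psi}(1+R)>1$, then $\psi+R^{3/2}\ge\frac12R^{3/2}-C$, and hence $(1+R)^2\lesssim1+\theta(\psi+R^{3/2})^2$. Using $2\beta<\gamma$ we obtain
\[
|p_T|\lesssim|\Delta v_T|^2+e^{4T}\big(1+e^{\gamma\psi_T}+\theta(\psi_T+r_T)^2\big).
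\]
The bad cells of level $T-1$ have total volume $\lesssim e^{-4T}\cN$. Therefore
\begin{equation}\label{step5}
\E\,\cT\lesssim\E[\cC+\cN+|M_T|]+\tilde J_T^2 .
\end{equation}
Finally $\psi_0=c+\tilde X_0+v_0+O(1)$, so $c_+^2\lesssim1+J_0^2+\E\,\cC$.

Combining this with \eqref{step1}, \eqref{step2}, \eqref{step4} and Lemma \ref{decay} gives
\[
\E\,\cN+c_+^2+\tilde J_T^2\lesssim1+\E[\Xi+\cC+|M_T|]+c_++|\kappa|\,\E\,\cN .
\]
The variable $\cN$ is bounded by the number of cells. So for small $\kappa_0$ the last two terms can be absorbed on the left. Then \eqref{goal} follows from \eqref{step5} and Lemma \ref{decay}.
\end{proof}

\subsection{Removal of the cutoff}

We now show the dependence on $T$ in the notation. Let
\[
Z^T=e^{I_T-|M_T|}/\cE^T_T,\qquad Z_k^T=e^{\cR_k^T-|M_k|}\quad(k\le T,\ k\in\N).
\]
Then $\E[Fe^{I_T-|M_T|}]=\E_{\QQ^T}[FZ^T]$. By Lemma \ref{remainder} and \eqref{terminal},
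\[
\ln Z^T\le C+C|\kappa|(\cN+\cN'+\cT)-|M_T| .
\]
For small $\kappa_0$, Proposition \ref{integrability} therefore gives
\begin{equation}\label{UI}
\E_{\QQ^T}(Z^T)^2\le C_z\,e^{-\eps c_+^2}.
\end{equation}

\begin{proposition}\label{convergence}
Under $\QQ^\infty$, the triple $(\phi_k,M_k,Z_k^\infty)$ converges in probability to a limit $(\phi_\infty,M_\infty,Z^\infty)$ with $0<Z^\infty<\infty$. Let $F_T=F(\phi_T,M_T,\phi_{t_1},\dots,\phi_{t_r})$, where $F$ is bounded and continuous and the times $t_j$ are fixed. Then, along the integers,
\[
\lim_{T\to\infty}\E\big[F_Te^{I_T-|M_T|}\big]=\E_{\QQ^\infty}[F_\infty Z^\infty].
\]
\end{proposition}

\begin{proof}
We may assume that $F$ is Lipschitz, with the bounded Lipschitz distance on measures. Under $\QQ^T$, $T\le\infty$, mark by a hat the quantities built from $\hat\phi=c+\hat X+h$. Their joint law does not depend on $T$.

By Lemma \ref{gaussian}, $(\hat\phi_t,\hat M_t)$ converges in probability. Proposition \ref{integrability} with $\kappa=0$ and Fatou's lemma show that $\sum_n\sum_{i\in\cI_n}\hat y_i^3<\infty$ almost surely. Lemma \ref{decay} with $v=0$ gives $\max_{i\in\cI_n}y_i\le\Theta e^{-\delta n}$, where $\Theta\geq1$ is a finite functional of $\hat X$ that does not depend on $T$. In particular there are no bad cells above level $\delta^{-1}\ln\Theta$.

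By \eqref{bbound}, the functions $b_t$ are bounded by $C\Theta$ in the H\"older space $C^{\delta/2}$, and $|b_t-b_k|\lesssim\Theta e^{-\delta k}$ for $t\ge k$. Moreover
\[
M_t=e^{\gamma b_t}\hat M_t,\qquad\mm_t=e^{\beta b_t}(\hat m_t,\ \hat p_t-\hat m_t\Delta b_t),
\]
so that $y_i\le e^{C\Theta}\hat y_i$. Together with Lemma \ref{remainder}, this shows that $(\phi_k,M_k,\ln Z_k^T)_{k\le T}$ is Cauchy in $\QQ^T$-probability, uniformly in $T$. This proves the first assertion. Also $\QQ^T(Z^T\ne Z^T_T)\to0$.

Let $L>0$. It follows that
\[
\lim_{k\to\infty}\limsup_{T\to\infty}\big|\E_{\QQ^T}[F_T\min(Z^T,L)]-\E_{\QQ^T}[F_k\min(Z^T_k,L)]\big|=0 .
\]
Fix $k$. The functions $\chi_t$ do not depend on $T$. So by \eqref{Rbound}, $\cR^T_k\to\cR^\infty_k$ and $\Lambda^T_t\to\Lambda^\infty_t$ uniformly for $t\le k$, and hence $\cE^T_k\to\cE^\infty_k$ in $L^2(\PP)$. The second expectation thus tends to $\E_{\QQ^\infty}[F_k\min(Z_k^\infty,L)]$ as $T\to\infty$. Now let $k\to\infty$, and then let $L\to\infty$ using \eqref{UI}.
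\end{proof}

\subsection{Proof of Theorem \ref{main}}

Shifting $c$ by $a$ in \eqref{regularized} gives
\[
\langle F(\phi,M)V_\nu\rangle^A_{\kappa,\mu}=e^{(\nu(\Sp)-2Q)a}\langle F(\phi+a,e^{\gamma a}M)V_\nu\rangle^A_{\kappa e^{\beta a},\mu e^{\gamma a}} .
\]
This reduces the theorem to $\mu=1$, and it proves (3) once (1) is known.

By \eqref{UI} and $\nu(\Sp)>2Q$, the integrand in \eqref{CM} has an integrable majorant. By Proposition \ref{convergence}, along every admissible path and along integer $T$,
\begin{equation}\label{limit}
\lim_{T\to\infty}\langle FV_\nu\rangle^{A_T}_{\kappa,1}=\mathfrak c_\infty\int_\R e^{(\nu(\Sp)-2Q)c}\,\E_{\QQ^\infty}[F(\phi_\infty,M_\infty)Z^\infty]\,dc .
\end{equation}
The right side defines a finite non-zero measure.

A small cutoff whose eigenvalue ratio is at most $2$ can be written as $e^{-2n}a$ with $n\in\N$ and $I\le a\le15I$. Given two sequences $A\to0$, choose terms from them alternately, so that $n$ is at least $14$ and increases by at least $14$ at each step. Linear interpolation of the matrices $a$ gives an admissible path through all the chosen terms. Hence any two such sequences have subsequences along which $\langle FV_\nu\rangle^A_{\kappa,1}$ has the same finite limit. This proves (1).

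If $f$ is an isometry or is close to the identity, then $f^*(\eps^2I)=\eps^2L_f^{\mathsf T}L_f$ has eigenvalue ratio at most $2$. For such $f$, (2) follows from (1) and Lemma \ref{covariance}. These maps generate the M\"obius group, and $\kappa_0$ does not depend on the points $z_k$. So (2) holds for all $f$.

Finally let $\kappa,\mu\in\R$ and suppose that $F$ vanishes for large $|M|$. Choose $\mu'>0$ with $|\kappa|\le\kappa_0(\mu')^{\beta/\gamma}$. Then $\langle FV_\nu\rangle^A_{\kappa,\mu}=\langle e^{(\mu'-\mu)|M|}FV_\nu\rangle^A_{\kappa,\mu'}$, and the new observable is bounded and continuous. \qed

\subsection{Proof of Theorem \ref{singular}}

Let $\nu$ be the uniform measure of mass $2Q+1$. If $F$ has bounded support, then $Fe^{-\int\phi\,d\nu}$ is bounded, so the previous proof gives the existence of $\mathbf L_{\kappa,\mu}$. This class of observables is preserved by $\phi\mapsto\phi^f$, and invariance follows as before.

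Increasing $\mu$ multiplies the joint law of $(\phi,M)$ by a positive function. So for the last claim we may take $\mu=\mu'$, and by scaling $\mu=1$. We use the path $A_t=e^{-2t}I$, for which $\lambda_t=1$ and $h_t$ is constant in space and converges. Put
\[
S_t=\int p_t\,dx,\qquad\mathsf q_t=q_t[\mm_t],\qquad[S]_t=\int_0^t\mathsf q_s\,ds .
\]
We show that $\kappa=\lim S_t/[S]_t$, and then that this limit is determined by $\phi_\infty$.

\medskip
\noindent\textbf{Step 1: $[S]_\infty=\infty$ holds $\PP$-almost surely.} Here we may drop $c+h_t$, which only multiplies $\mathsf q_t$ by a factor with a positive limit. By Schur's test, $\mathsf q_t\lesssim\int(m_t^2+e^{-4t}p_t^2)$. The Cameron--Martin theorem and $4\beta^2<4$ then give
\[
\E\,(e^{-\beta^2t}\mathsf q_t)^2\lesssim\iint e^{4\beta^2C_t(x,y)}\,dx\,dy\lesssim1 .
\]
By \eqref{Wdef}, \eqref{Rbound} and \eqref{m2},
\[
\lim_{s\to\infty}\E[e^{-\beta^2s}\mathsf q_s\mid\cF_t]=\fa\beta^2e^{-\beta^2t}\int m_t^2 .
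\]
The right side is a positive multiple of the GMC martingale with parameter $2\beta$. It converges in $L^2$ to an almost surely positive variable $Y$, see \cite{Kah,RV}. Hence $e^{-\beta^2s}\mathsf q_s\to Y$ weakly in $L^2$. For the event $E=\{[S]_\infty\le L\}$ we have $\int_0^\infty\E[\mathbf 1_E\mathsf q_s]ds\le L$. This forces $\E[\mathbf 1_EY]=0$, and so $\PP(E)=0$.

\medskip
\noindent\textbf{Step 2: $S_t/[S]_t\to\kappa$ holds $\QQ^\infty$-almost surely.} By the proof of Proposition \ref{convergence}, under $\QQ^\infty$ we have $\cN+\cN'<\infty$, and $\chi_t=1$ for large $t$. For such $t\in[n,n+1)$, \eqref{Lambda} and \eqref{hbound} give
\[
(\Lambda_t\otimes\Lambda_t)(K_t)=\kappa^2\mathsf q_t+O(N_n),\qquad\Sigma[\mm_t](\dot b_t+\dot h_t)=\kappa\,\mathsf q_t+O(N_n+N_n').
\]
On the event that $\int\Lambda_t(dX_t)$ has finite total quadratic variation, $\QQ^\infty$ is absolutely continuous with respect to $\PP$. This follows by stopping when the quadratic variation reaches a given value. So the first identity and Step 1 show that $[S]_\infty=\infty$ also holds $\QQ^\infty$-almost surely. By the second identity, $S_t-\kappa[S]_t$ is the sum of a convergent process and a local martingale with quadratic variation $[S]_t$. The law of large numbers for martingales gives the claim.

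\medskip
\noindent\textbf{Step 3: from paths to fields.} The right side of \eqref{limit} defines a finite measure $\mathbf P_\kappa$ on paths $(\phi_t)_{0\le t\le\infty}$. Its marginal at $t=\infty$ is equivalent to $\mathbf L_{\kappa,1}$. By Proposition \ref{convergence} it is the limit, in the sense of finite-dimensional distributions, of the laws of $(c+X_t)_{t\le T}$ under $\langle\,\cdot\;V_\nu\rangle^{A_T}_{\kappa,1}$.

The density of such a law with respect to $e^{-2Qc}dc\,d\PP$ depends only on the endpoint $c+X_T$. So the conditional law of the path given its endpoint does not depend on $\kappa$. By rotation invariance the coefficients of $X_t$ in a basis of spherical harmonics are independent. Given the endpoint, each non-constant mode is a time-changed Brownian bridge. For the constant mode, the backward increments are Gaussian and independent of the endpoint. The variance of each mode has a finite positive limit as $T\to\infty$. Thus for finitely many modes and times these Gaussian kernels converge, locally uniformly in the endpoint.

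It follows that the conditional law $\mathsf K(\phi_\infty,\cdot)$ of the path under $\mathbf P_\kappa$ is given by a kernel that does not depend on $\kappa$. By Step 2, $\mathbf L_{\kappa,1}$ is carried by the set
\[
\big\{\phi:\ \mathsf K\big(\phi,\{S_t/[S]_t\to\kappa\}\big)=1\big\}.
\]
These sets are disjoint for different values of $\kappa$. \qed

\appendix

\section{Gaussian estimates}\label{gaussian_appendix}

We prove Lemma \ref{gaussian}. For uniform $\nu$ the function $h_t$ is a convergent constant, and the argument below applies with one insertion of weight zero.

Let $a=\max(\sqrt8,\alpha_1,\dots,\alpha_N)<Q$ and $\eps=(Q-a)/10$. On $[n,n+1]\times D_i$, the oscillation of $X$ and the suprema of $e^{-kn}|\nabla^kX|$, $k=1,2$, have uniformly Gaussian tails. There are $O(e^{4n})$ cells of level $n$. So all these quantities are at most $\eps n+r$, outside an event of probability $Ce^{-r}$.

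It remains to bound $X_n+h_n$ at the centres $x_i$, $i\in\cI_n$. Let $z$ be the insertion closest to $x_i$, and let $j$ be the integer part of $\min(n,\ln_+(1/|x_i-z|))$. Then $h_n(x_i)\le aj+C_z$. There are $O(e^{4(n-j)})$ centres with given $n$ and $j$, and $X_n(x_i)-X_j(z)$ has variance at most $n-j+C$. Chernoff's bound with parameters $\sqrt8$ and $\eps$ gives
\begin{align*}
\PP\big(X_n(x_i)-X_j(z)>\sqrt8(n-j)+\eps n+r\big)&\lesssim e^{-4(n-j)}e^{-\sqrt8(\eps n+r)},\\
\PP\big(X_j(z)>\eps j+r\big)&\lesssim e^{-\eps^2j/2}e^{-\eps r}.
\end{align*}
Both bounds are summable. So $X_t+h_t\le(a+3\eps)t+3r+C_z$ everywhere, outside an event whose probability is exponentially small in $r$. This gives $\Xi$, with $\delta_0=7\eps$.

The martingale $X_t$ is bounded in $L^2(\PP;H^{-1})$, and $h_t$ converges in $L^2(\Sp)$. Hence $\phi_t$ converges. The measures $M^0_t=\ell_t^{\gamma^2/2}e^{\gamma X_t}dx$ form a martingale and converge weakly almost surely \cite{Kah}. We have $M_t=e^{\gamma(c+h_t)}M^0_t$, and $h_t$ converges uniformly away from the insertions. Near an insertion $z$, for large $J$ and $t\ge J$,
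\[
M_t(B(z,e^{-J}))\le C_ze^{\gamma c}\sum_{J\le j\le t}e^{\gamma aj}M^0_t(B(z,e^{-j})).
\]
Given $\cF_j$, the $j$th term has expectation at most $C\exp\big(-\gamma(Q-a)j+\gamma\sup_{B(z,e^{-j})}X_j\big)$. Its moment of order $s\in(0,1)$ is therefore at most $C\exp(-s\gamma(Q-a)j+s^2\gamma^2j)$, which is summable in $j$ for small $s$. So the mass near $z$ tends to zero in probability as $J\to\infty$, uniformly in $t\geq J$. Hence $M_t$ converges. \qed

\section{Lemma for the second order estimate}

\begin{lemma}\label{kernel}
Let $0\le t\le s$ and $\tau=s-t$. The kernel $k_0$ of \eqref{kj} satisfies
\[
\int_\Sp k_0(x,y)\,dy=\fa\beta^2\lambda_s(x)\Big(\frac{\ell_t(x)}{\ell_s(x)}\Big)^{\beta^2}+O\big(e^{-(1-\beta^2)\tau}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{kjbound}, the points $y\notin B(x,e^{-t})$ contribute $O(e^{(\beta^2-2)\tau})$. Put $\ell=\ell_s(x)$ and $\lambda=\lambda_s(x)$. Use the coordinates $x'=\exp_x(\ell z')$ and $y=\exp_x(\ell z)$ with $|z|\le e^{-t}/\ell\asymp e^\tau$.

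Write $f\simeq g$ if, at $z'=0$, the function $f-g$ and its derivatives in $(z,z')$ up to order four are $O(e^{-\tau}(1+|z|))$. Taylor's formula gives
\[
\frac{A_s(x',y)}{\ell^2}\simeq1,\qquad-\frac{\dot A_s(x',y)}{2\ell^2}\simeq\lambda,\qquad\frac{B_s(x',y)}{\ell^2(1+|z-z'|^2)}\simeq1,\qquad C_t(x',y)\simeq C_t(x,x).
\]
In the same sense the metric $\ell^{-2}g_0$ is Euclidean in these coordinates. The third ratio is bounded away from zero. So \eqref{CA} and \eqref{K} yield
\[
H(x',y)\simeq\ln\frac{\ell_t(x)}\ell+\Phi(z-z'),\qquad(1+|z-z'|^2)^3K_s(x',y)\simeq\lambda .
\]
Insert this in \eqref{kj}, where $\partial_sH=K_s$. We obtain
\[
k_0(x,y)=\ell^{-4}\Big(\frac{\ell_t(x)}\ell\Big)^{\beta^2}\Big(\lambda k_*(z)+O\big(e^{-\tau}(1+|z|)^{-5}\big)\Big).
\]
Here $k_*=O((1+|z|)^{-6})$ is the first variation of $P$ in \eqref{adef} when $\Phi$ is varied in the direction $(1+|z|^2)^{-3}=1+z\cdot\nabla\Phi$.

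This direction is tangent at $r=0$ to the family $r+\Phi(e^rz)$, along which $P$ becomes $e^{(4+\beta^2)r}P(e^rz)$. Hence $k_*=(4+\beta^2+z\cdot\nabla)P$ and $\int_{\R^4}k_*=\beta^2\fa$. The error term is integrable over $\R^4$, and extending the integral of $k_*$ to all of $\R^4$ changes it by $O(e^{-2\tau})$. This proves the lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADG} S. Albeverio, F. C. De Vecchi, M. Gubinelli, \emph{The elliptic stochastic quantization of some two dimensional Euclidean QFTs}, arXiv:1906.11187.
\bibitem{AMM} I. Antoniadis, P. O. Mazur, E. Mottola, \emph{Criticality and scaling in 4D quantum gravity}, Phys. Lett. B 394 (1997), arXiv:hep-th/9611145.
\bibitem{AM} I. Antoniadis, E. Mottola, \emph{Four-dimensional quantum gravity in the conformal sector}, Phys. Rev. D 45 (1992), 2013.
\bibitem{BG1} N. Barashkov, M. Gubinelli, \emph{A variational method for $\Phi^4_3$}, Duke Math. J. 169 (2020).
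\bibitem{BG2} N. Barashkov, M. Gubinelli, \emph{The $\Phi^4_3$ measure via Girsanov's theorem}, Electron. J. Probab. 26 (2021).
\bibitem{Cer} B. Cercl\'e, \emph{Liouville Conformal Field Theory on even-dimensional spheres}, arXiv:1912.09219.
\bibitem{DKRV} F. David, A. Kupiainen, R. Rhodes, V. Vargas, \emph{Liouville quantum gravity on the Riemann sphere}, Comm. Math. Phys. 342 (2016).
\bibitem{DHKS} L. Dello Schiavo, R. Herry, E. Kopfer, K.-T. Sturm, \emph{Conformally invariant random fields, Liouville quantum gravity measures, and random Paneitz operators on Riemannian manifolds of even dimension}, arXiv:2105.13925.
\bibitem{Fol} H. F\"ollmer, \emph{An entropy approach to the time reversal of diffusion processes}, Lect. Notes Control Inf. Sci. 69, Springer, 1985.
\bibitem{GHP} G. W. Gibbons, S. W. Hawking, M. J. Perry, \emph{Path integrals and the indefiniteness of the gravitational action}, Nucl. Phys. B 138 (1978).
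\bibitem{GKS} M. Gordina, E. Kopfer, K.-T. Sturm, \emph{Semiclassical limit of Polyakov--Liouville measure and Q-curvature uniformization on even-dimensional manifolds}, arXiv:2606.14443.
\bibitem{GKRV} C. Guillarmou, A. Kupiainen, R. Rhodes, V. Vargas, \emph{Conformal bootstrap in Liouville theory}, Acta Math. 233 (2024).
\bibitem{Kah} J.-P. Kahane, \emph{Sur le chaos multiplicatif}, Ann. Sci. Math. Qu\'ebec 9 (1985).
\bibitem{KO} A. Kupiainen, J. Oikarinen, \emph{Stress-energy in Liouville conformal field theory}, J. Stat. Phys. 180 (2020).
\bibitem{KRV} A. Kupiainen, R. Rhodes, V. Vargas, \emph{Integrability of Liouville theory: proof of the DOZZ formula}, Ann. of Math. 191 (2020).
\bibitem{LRV} H. Lacoin, R. Rhodes, V. Vargas, \emph{Path integral for quantum Mabuchi K-energy}, Duke Math. J. 171 (2022).
\bibitem{Leh} J. Lehec, \emph{Representation formula for the entropy and functional inequalities}, Ann. Inst. H. Poincar\'e Probab. Statist. 49 (2013).
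\bibitem{LO} T. Levy, Y. Oz, \emph{Liouville conformal field theories in higher dimensions}, JHEP 06 (2018).
\bibitem{Oik} J. Oikarinen, \emph{Smoothness of correlation functions in Liouville Conformal Field Theory}, Ann. Henri Poincar\'e 20 (2019).
\bibitem{Pol} A. M. Polyakov, \emph{Quantum geometry of bosonic strings}, Phys. Lett. B 103 (1981).
\bibitem{RV} R. Rhodes, V. Vargas, \emph{Gaussian multiplicative chaos and applications: a review}, Probab. Surv. 11 (2014).
\end{thebibliography}

\end{document}
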